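# Universal reservoir computing with uncoupled oxide memristors on an incommensurate clock for pattern recognition and time series prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

**Nanoporous niobium oxide reservoirs pass one voltage waveform through parallel, randomly different memristive channels and combine the currents linearly. They have solved selected benchmarks, including short-term Lorenz-63 prediction. Here we prove, for a class of models containing the standard Joule-heating model of NbO$_x$, that a change of pulse timing makes this architecture universal. When the pauses between pulses are incommensurate, uncoupled channels with arbitrarily weak disorder approximate every fading-memory task, at full voltage swing and with a fixed level of independent read noise. For classification and polynomial tasks, almost every chip needs only the minimum possible number of channels. Equal pauses, by contrast, impose constraints that additional channels cannot remove. For Lorenz-63 we obtain explicit error bounds, and we show that the full state can be reconstructed and predicted to any accuracy and finite horizon from one coordinate. The work is theoretical and reports no measurements or simulations.**

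## 1. Introduction

Training recurrent networks on time signals is expensive. Reservoir computing (RC) avoids much of this cost by fixing the recurrent layer and training a linear readout, which also allows a physical system to serve as the reservoir.[1,2]

Memristors supply both non-linearity and short-term memory, and are often operated as a bank of parallel channels.[3–5] Donald et al. made such a bank from a nanoporous NbO$_x$ film with a common input electrode.[6] They demonstrated XOR, recognition of ten digit images, and Lorenz-63 prediction and reconstruction. Their best one-step normalized root mean square error (NRMSE) was $1.2\times10^{-2}$, and their prediction window reached 0.123 Lyapunov times. They suggested adding channels to improve these figures.

Existing theory does not show how far this can go. Universality is known for linear reservoirs followed by a non-linear readout that mixes their states,[7,8] and for networks with couplings between nodes.[9–11] A parallel bank with a linear readout has neither resource. The closest analyses concern parameter variability in memristor banks,[12] the capacity of memristive circuits,[13] and the monomials available to uncoupled optical nodes.[14] To our knowledge, universality has not been proved for uncoupled single-state devices sharing one drive.

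In this work, we prove it under a condition on the pulse timing. We then derive scaling laws, compare the result with a uniform clock, and extend each of the four tasks of Ref. [6].

## 2. Results and discussion

### 2.1. Physical reservoir with an incommensurate clock

Each input sample is applied to the common electrode as a *symbol* with three consecutive parts:

1. a read pulse of fixed voltage $V_r$ and width $\gamma_0$;
2. a data pulse of voltage $V$ and the same width;
3. a pause at zero voltage.

Both voltages lie in a compact interval $J\subset(0,\infty)$, and $V_0$ denotes a fixed interior point of $J$. The normalized currents $y_j$ of the $N$ channels are sampled at the leading edge of each read pulse. The output is

$$\hat y=w_0+\sum_{j=1}^N w_jy_j .\tag{1}$$

Counting backwards from a sampling instant, we denote the data voltages by $V_1,V_2,\dots$ and the pauses by $\gamma_1,\gamma_2,\dots$. For a past window of $n$ samples, the pauses repeat with period $n+1$. The clock is *incommensurate* if $\gamma_0,\dots,\gamma_{n+1}$ are linearly independent over the rationals. Durations proportional to the logarithms of distinct primes are an example. Such a clock is assumed everywhere except in Theorem 4.

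In *burst mode*, $n$ symbols are applied to a device at rest and followed by a read. In *streaming mode*, the device is never reset and each sample is presented once. Each of the $n+1$ clock phases then has its own weight vector.

Timing has been used before to enrich reservoirs. Du et al. varied the input rate,[3] and Stelzer et al. showed that avoiding resonance between clock and delay improves the memory of delay-based reservoirs.[15] Here timing takes the place of coupling between nodes.

### 2.2. Nanoporous memristor model

Each channel has one state variable and obeys

$$\dot x=-\lambda x+a\,q(x,V),\qquad y=g(x)=\sum_{d\ge0} g_dx^d ,\tag{2}$$

where the series is the Taylor expansion at $x=0$ and $q=0$ during pauses. We assume the following for some $x_*>0$.

- **(A)** The function $q$ is real analytic near $[0,x_*]\times J$ and non-negative on this set. The function $p(V)=q(0,V)$ satisfies $p>0$ and $p'>0$ on $J$.
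- **(B)** The function $g$ is real analytic near $[0,x_*]$. The set $\mathcal D=\{d\ge1:g_d\neq0\}$ satisfies $\sum_{d\in\mathcal D}1/d=\infty$.
- **(C)** The channel parameters $\theta=(\lambda,a)$ are drawn independently from a probability density on $\Theta=\{0<a<\kappa\lambda\}$. Here $\kappa>0$ satisfies $\kappa q\le x_*$ and $\kappa\,\partial_xq\le1$ on $[0,x_*]\times J$.

Condition (C) represents the structural disorder and keeps the channels below thermal runaway. The density may be concentrated in an arbitrarily small region.

The standard NbO$_x$ model combines Poole–Frenkel conduction with Joule heating:[16]

$$I=GV\exp\!\Big(-\frac{E-b\sqrt V}{k_BT}\Big),\qquad C_{\rm th}\dot T=IV-\frac{T-T_0}{R_{\rm th}},\qquad b\ge0 .$$

Set $T=T_0(1+x)$ and $e(V)=(E-b\sqrt V)/k_BT_0$. This gives Equation (2) with $\lambda=1/(R_{\rm th}C_{\rm th})$, $a=G/(C_{\rm th}T_0)$ and

$$q=V^2\exp[-e(V)/(1+x)],\qquad g=\exp[-e_r/(1+x)],\qquad e_r=e(V_r).$$

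Condition (A) is immediate. For (B), the identity $(1+x)^2g'=e_rg$ gives

$$(d+1)g_{d+1}=(e_r-2d)g_d-(d-1)g_{d-1}.$$

Two consecutive zero coefficients would force $g_1=0$, whereas $g_1=e_rg_0$. Hence (B) holds for every non-zero barrier $e_r$.

### 2.3. Universality and scaling

All proofs are given in Section 4. By *read noise of level $\eta$* we mean independent, zero-mean errors in the $y_j$ with standard deviation at most $\eta$.

**Theorem 1 (universality).** *In either mode, almost every sequence of channels has the following property. For every continuous $f:J^n\to\mathbb R$ and every $\delta>0$ there is a constant $W$ such that, for all large $N$, some readout with $|w_j|\le W/N$ satisfies*

$$|\hat y-f(V_1,\dots,V_n)|\le\delta$$

*for every input history. Read noise adds a root mean square error of at most $\eta W/\sqrt N$.*

A fading-memory task is a function of $(V_1,V_2,\dots)$ that is continuous in the product topology.[7,9] Every such function is a uniform limit of continuous functions of finitely many voltages. Choosing $n$ large enough, Theorem 1 therefore covers **every fading-memory task**.

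The mechanism is simple. Across the pauses, a channel retains fractions $e^{-\lambda\gamma_k}$ of its state. On an incommensurate clock, these functions of $\lambda$ obey no polynomial relation. Disorder in one relaxation rate then gives the readout the same range as independent control of all these fractions.

**Theorem 2 (power law with noise).** *In burst mode there is an exponent $\omega\in(0,1)$, independent of the target, with the following property. Let $f$ be a polynomial of degree $D$ in $p(V_1),\dots,p(V_n)$, and suppose $g_1\cdots g_D\ne0$. At any fixed noise level, there are readouts whose root mean square error, averaged over chips and noise, is at most $CN^{-\omega/2}$ for every input in $J^n$. The constant $C$ does not depend on $N$.*

For NbO$_x$, the recurrence above shows that $g_1\cdots g_D=0$ for only finitely many values of $e_r$.

When noise is small, the number of channels can be reduced to its exact minimum.

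**Theorem 3 (minimal size).** *In burst mode, the following statements hold with probability one.*

*(a) For any $M$ distinct patterns in $J^n$ fixed in advance, $M-1$ channels reproduce every assignment of real labels exactly.*

*(b) Let $N=\binom{n+D}{n}-1$, and encode $u\in[-1,1]^n$ as $V_k=V_0+\varepsilon u_k$. For every polynomial $P$ of degree at most $D$ and all small $\varepsilon>0$, there is a readout with*

$$|\hat y-P(u)|\le C\,(\varepsilon+\eta\,\varepsilon^{-D})\tag{3}$$

*whenever each current is read with error at most $\eta$. The constant $C$ depends on the chip and on $P$, but not on $u$, $\varepsilon$ or $\eta$.*

*No fixed reservoir with fewer features and a linear readout can reproduce all labelings in (a), or approximate all polynomials in (b) arbitrarily well.*

By Jackson's theorem, polynomials of degree $D$ approximate the unit ball of $C^s([-1,1]^n)$ with uniform error $O(D^{-s})$. Without noise, Theorem 3(b) thus gives error $O(N^{-s/n})$. This is the order of the Kolmogorov width of that ball,[17] so no fixed reservoir with a linear readout, coupled or not, has a better rate.

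### 2.4. XOR and pattern recognition tasks

Theorem 3(a) guarantees XOR with three channels, and any labeling of the ten $5\times3$ digit images with nine current values per image. Ref. [6] used 25 values per image, taken from one channel. More generally, a single chip with $2^n-1$ channels realizes all Boolean functions of $n$ bits.

The role of the clock appears in the analogue version of three-input XOR, which is the product of three samples. We define NRMSE as the root mean square error divided by the standard deviation of the target.

**Theorem 4 (limits of a uniform clock).** *Consider streaming with equal pauses. Allow the linear readout any number of channels and any finite past window of currents and voltages.*

*(a) For every model satisfying (A)–(C), the output obeys*

$$\partial_1(\partial_3\partial_6-\partial_2\partial_6-\partial_4\partial_5+\partial_3\partial_5)\,\hat y=0$$

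*at the constant input $V_0$, where $\partial_k=\partial/\partial V_k$. In particular, it cannot match $V_1V_3V_5$ to third order.*

*(b) Suppose in addition that $q$ does not depend on $x$. Let $s_k$ be $p(V_k)$ rescaled affinely to $[-1,1]$, and let the $s_k$ be independent and uniform. Then every readout has*

$$\mathrm{NRMSE}\ge\sqrt{35/312}>1/3$$

*on the target $s_1s_2s_3$.*

On an incommensurate clock, Theorem 1 takes the error in (b) to zero using the same devices. The timing hypothesis therefore cannot be dropped from that theorem. Whether a comparable error floor holds with self-heating feedback remains open.

### 2.5. Lorenz-63 system prediction

The Lorenz-63 equations are[18]

$$\dot X=10(Y-X),\qquad \dot Y=X(28-Z)-Y,\qquad \dot Z=XY-\tfrac83Z .$$

Write $U=Z-28$, $v=(X,Y,U)$ and $B_R=\{|X|\le R,\ Y^2+U^2\le R^2\}$. The attractor lies in $B_{29}$. Ref. [6] uses 810 steps per Lyapunov time and a Lyapunov exponent of 0.906, which corresponds to a step $\Delta\approx1/734$. We encode the three coordinates affinely as the three symbols of one burst.

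**Theorem 5 (prediction).** *The following statements hold with probability one.*

*(a) Fix any horizon and any level of read noise, and use the full voltage range. With suitable readouts, the root mean square error of a direct forecast tends to zero as $N\to\infty$, uniformly on $B_{29}$.*

*(b) Let $\Delta\le1/720$ and $N=\binom{D+3}{3}-1$. For a sufficiently small voltage swing and sufficiently small bounded read errors, some readout has one-step Euclidean error at most*

$$E_D=115\times12^{-D}$$

*throughout $B_{30}$. In closed-loop operation started in $B_{29}$, its error at time $t=m\Delta$ is at most $E_De^{14.6t}/(14.6\Delta)$, as long as this quantity does not exceed 1.*

The one-step error thus falls as $\exp(-cN^{1/3})$, and the guaranteed autonomous horizon grows as $N^{1/3}$.

**Table 1.** Bounds from Theorem 5(b) at the time step of Ref. [6]. The horizon is the time for which the error is guaranteed to stay at or below 1. The NRMSE column uses the customary numerical standard deviations of the coordinates, all of which exceed 7.5.

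| $D$ | Channels | One-step error | One-step NRMSE | Horizon (Lyapunov times) |
|---|---|---|---|---|
| 3 | 19 | $6.7\times10^{-2}$ | $8.9\times10^{-3}$ | – |
| 6 | 83 | $3.9\times10^{-5}$ | $5.2\times10^{-6}$ | 0.38 |
| 10 | 285 | $1.9\times10^{-9}$ | $2.5\times10^{-10}$ | 1.00 |
| 15 | 815 | $7.5\times10^{-15}$ | $1.0\times10^{-15}$ | 1.77 |

### 2.6. Lorenz-63 system reconstruction

The coordinates $Y$ and $Z$ are known to synchronize to a continuous $X$ drive,[19] and software reservoirs can infer them numerically.[20] The next result gives a guarantee for the memristor bank with sampled input.

**Theorem 6 (reconstruction).** *Stream only the samples of $X$, at a step $\Delta<1/150$. Fix a lead time $t\ge0$, a tolerance $\delta>0$ and a level of read noise. For a sufficiently large window $n$, almost surely, all sufficiently large banks have readouts giving $(X,Y,Z)$ at lead time $t$ with root mean square error at most $\delta$, uniformly on the attractor.*

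Without the reservoir this is impossible. Under any distribution with the symmetry $(X,Y,Z)\mapsto(-X,-Y,Z)$, the coordinate $Z$ is uncorrelated with every sample of $X$. An affine readout of the voltages alone therefore has NRMSE at least 1 for $Z$.

For comparison, Donald et al. measured a one-step NRMSE of $1.2\times10^{-2}$ using 900 current values and 300 voltage values per forecast. They also quote $2.7\times10^{-5}$ as the best component error of a simulated nine-output reservoir.[6] The bounds in Table 1 pass these figures at 19 and 83 current values, respectively.

These bounds are not hardware records. Equation (3) shows that the read precision needed at the minimal size grows rapidly with $D$, and the last rows of Table 1 are idealized limits. Theorems 1, 2, 5(a) and 6 apply at fixed noise, but we have not evaluated their constants, and the required banks may be large. The model neglects crosstalk, drift and timing jitter, and has not been fitted to the devices of Ref. [6]. Finally, we prove that suitable weights exist but do not bound the training data needed to find them.

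## 3. Conclusion

Within the standard electrothermal model, a disordered parallel bank of NbO$_x$ channels becomes a universal reservoir when driven on an incommensurate clock. It needs no interconnections, individual input masks or non-linear readout. It tolerates independent read noise and, at low noise, attains the minimal channel count and the optimal approximation rate. Comparing equal and incommensurate pauses on the products in Theorem 4 would test the mechanism without changing the device stack.

## 4. Methods

The proofs use several established ideas. Ridge functions are complete when no non-zero homogeneous polynomial vanishes on their directions.[21] Polynomials can be extracted from a smooth non-linearity by differentiation in its parameters,[22] and integral representations can be sampled by random features.[23] Polynomial features also underlie next-generation RC.[24] The new step is the following lemma for the full non-linear dynamics.

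Let $K=J^n$ in burst mode and $K=J^{\mathbb N}$ in streaming mode. Write $y_\theta$ for the current of a channel as a function on $K$.

**Lemma.** *Let $\ell$ be either (i) integration against a finite signed measure on $K$, or (ii) a finite linear combination of partial derivatives in $V_1,\dots,V_n$ at the constant input $V_0$. Suppose that $\ell(y_\theta)=0$ on a subset of $\Theta$ of positive area. In case (i), $\ell$ vanishes on all continuous functions of $V_1,\dots,V_n$. In case (ii), $\ell=0$.*

*Proof of the lemma:* Put $z_k=e^{-\lambda\gamma_k}$ and $\nu=1/\lambda$. Let $F(x,V)$ be the state after a read pulse and a data pulse, starting from $x$. The response to the last $L$ symbols, starting from rest, is

$$y^L=g\big(z_1F(z_2F(\cdots z_LF(0,V_L)\cdots,V_2),V_1)\big),\tag{4}$$

where $z_{k+n+1}=z_k$ for $k\geq1$.

**Step 1: analytic continuation.** Fix $\theta_0$ with $\lambda>0$ and $0\le a<\kappa\lambda$. By (A) and (C), $[0,x_*]$ is invariant and $-\lambda+a\,\partial_xq<0$ there. Each symbol map $S_k=z_kF$ therefore satisfies $0<\partial_xS_k\le z_k<1$.

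Solutions of analytic differential equations depend analytically on their data. By compactness, the finitely many maps $S_k$ extend holomorphically, with $|\partial_xS_k|\le c<1$, to $x$ in a complex $\varrho$-neighborhood of $[0,x_*]$ and to complex $(\theta,V)$ near $\{\theta_0\}\times J$. Shrink the latter neighborhood until it changes $S_k$ by less than $(1-c)\varrho$. Each $S_k$ then maps the convex $\varrho$-neighborhood into itself.

Thus $y^L$ converges uniformly to the streaming response. In either mode, $y_\theta$ is continuous on $K$ and holomorphic in $\theta,V_1,\dots,V_n$, with locally uniform bounds.

It follows that $\ell(y_\theta)$ is real analytic on a connected open set containing $\Theta$ and the half-line $a=0$. It vanishes on a set of positive area, and hence identically. If $c_d(\lambda)$ is the coefficient of $a^d$ in $y_\theta$, then

$$\ell(c_d(\lambda))=0\qquad\text{for all }d\ge0,\ \lambda>0.\tag{5}$$

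**Step 2: polynomial structure.** During a pulse, expand the solution in powers of its initial value and of $a$. Each coefficient solves $\dot\xi=-\lambda\xi+\psi$, where $\psi$ is a polynomial in coefficients of lower total order. Variation of constants preserves the class of polynomials in $\nu$, $t$ and $e^{-\lambda t}$. By induction, the Taylor coefficients of $F$ in $(x,a)$ are polynomials in $\nu$ and $z_0$, with coefficients analytic in $V$. In particular,

$$F=z_0^2x+a\nu(1-z_0)\,[p(V)+z_0p(V_r)]+\text{terms of order at least two in }(x,a).\tag{6}$$

There is no constant term, so Equation (4) can be composed as a formal series. Its coefficient of $a^d$ is a polynomial $\Pi_d^L(\nu,z_0,\dots,z_{n+1})$ with voltage-dependent coefficients.

Distinct monomials $z^m$ have distinct exponents $m\cdot\gamma$, because the clock is incommensurate. In a finite sum

$$\sum_mR_m(1/\lambda)\,e^{-\lambda\,m\cdot\gamma}\tag{7}$$

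with polynomial $R_m$, the non-zero term with the smallest exponent therefore dominates as $\lambda\to\infty$. In burst mode, Equation (5) now shows that $\ell(\Pi_d^n)$ is the zero polynomial.

**Step 3: removal of the distant past.** We show that the same holds in streaming mode. Choose $r>0$ such that $g$ and $q$ are holomorphic near $|x|\le r$, with $|q|,|\partial_xq|\le Q$ for complex $V$ near $J$. Take $\lambda\ge1$ and complex $a$ with $|a|\le\min(r,1)/(2Q)$.

Solutions starting from rest stay in $|x|\le r/2$. Any two of them approach each other at a rate of at least $\lambda-1/2\ge\lambda/2$. If the last $L$ symbols have total duration $T_L$, then $|y_\theta-y^L|\le Ce^{-\lambda T_L/2}$. Cauchy's estimates and Equation (5) give

$$\ell(\Pi_d^L)=O(e^{-\lambda T_L/2})\qquad(\lambda\to\infty).$$

By the dominance argument for Equation (7), all monomials of $\ell(\Pi_d^L)$ with $m\cdot\gamma<T_L/2$ have zero coefficient.

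For $L>n$, setting $z_{n+1}=0$ in Equation (4) leaves $y^n$. The monomials of $\Pi_d^L$ that do not contain $z_{n+1}$ thus form exactly $\Pi_d^n$, independently of $L$. For large $L$, all their exponents are below $T_L/2$. Hence $\ell(\Pi_d^n)=0$.

**Step 4: extraction of products.** The variables of this polynomial identity may be assigned freely. Set $\nu=2$ and $z_0=1/2$, and write $\pi_k=p(V_k)+p(V_r)/2>0$. By Equations (4) and (6), $y^n=g(z_1\xi)$, where $\xi$ does not contain $z_1$ and

$$\xi=a\sum_{k=1}^n\zeta_k\pi_k+O(a^2),\qquad \zeta_1=1,\qquad \zeta_k=\frac{z_2\cdots z_k}{4^{k-1}} .$$

The coefficient of $a^dz_1^d$ is $g_d(\sum_k\zeta_k\pi_k)^d$. Since $\zeta_2,\dots,\zeta_n$ take arbitrary positive values,

$$\ell(\pi^\alpha)=0\quad\text{for every multi-index with }|\alpha|\in\mathcal D.\tag{8}$$

**Step 5: the missing degrees.** Let $s=\sum_k\pi_k$ and fix any $\alpha$. Equation (8) gives $\ell(\pi^\alpha s^{d-|\alpha|})=0$ for all $d\in\mathcal D$ with $d\ge|\alpha|$.

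In case (i) we use Müntz's theorem: if a set of positive integers $d$ has $\sum1/d=\infty$, the powers $s^d$ span a dense subspace of the continuous functions on any compact interval in $(0,\infty)$.[25] Approximating $s^{|\alpha|}$ gives $\ell(\pi^\alpha)=0$. The $\pi_k$ separate the points of $J^n$, so the Stone–Weierstrass theorem finishes this case.

In case (ii), $\ell(\pi^\alpha s^{d-|\alpha|})$ equals $s_0^d$ times a polynomial in $d$, where $s_0>0$ is the value of $s$ at the constant input. This polynomial has infinitely many zeros, so it also vanishes at $d=|\alpha|$. Since $p'>0$, the $\pi_k$ are local coordinates, and hence $\ell=0$. ∎

*Proof of Theorem 1:* The functions $\mathbb E[\varphi(\theta)y_\theta]$, with $\varphi$ bounded and measurable, form a subspace of $C(K)$. A measure that annihilates this subspace annihilates $y_\theta$ with probability one, and so on a set of positive area. By the lemma, it annihilates $f$. The Hahn–Banach theorem gives a bounded $\varphi$ with $\|\mathbb E[\varphi y_\theta]-f\|_\infty<\delta/2$.

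Take $w_0=0$, $w_j=\varphi(\theta_j)/N$ and $W=\sup|\varphi|$. The strong law of large numbers in the separable Banach space $C(K)$ gives uniform convergence of $\hat y$ to $\mathbb E[\varphi y_\theta]$, almost surely. Using rational $\delta$ and a countable dense set of targets makes the exceptional set independent of $f$ and $\delta$. The noise variance is at most $\eta^2\sum_jw_j^2\le\eta^2W^2/N$. In streaming mode, apply this argument to each clock phase. ∎

*Proof of Theorem 2:* We use the following propagation-of-smallness theorem.[26] Suppose $|\partial^\alpha\Phi|\le A|\alpha|!/(\varrho R)^{|\alpha|}$ for all $\alpha$ on a disc of radius $2R$, where $0<\varrho\le1$. Let $\mathcal E$ be a subset of positive area of the concentric disc of radius $R$. Then, on the smaller disc,

$$|\Phi|\le CA^{1-\omega'}\big(\operatorname{mean}_{\mathcal E}|\Phi|\big)^{\omega'}.$$

Here $C$ and $\omega'\in(0,1)$ depend only on $\varrho$ and the relative area of $\mathcal E$.

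Let $\mu$ be a measure on $K$ of total variation at most 1. Put $\Phi(\theta)=\mu(y_\theta)$ and $\tau=\mathbb E|\Phi|$. Step 1 supplies the required derivative bounds, uniformly in $\mu$. Choose $\mathcal E$ in a small disc so that the disorder density has a positive lower bound on $\mathcal E$. The mean of $|\Phi|$ over $\mathcal E$ is then at most $C\tau$.

Apply the theorem along a fixed finite chain of overlapping discs ending with one centered at $(1,0)$. On the last disc, $|\Phi|\le C\tau^{2\omega}$ for some $\omega\in(0,1/2)$. The interpolation inequality $\|\Phi\|_{C^d}\le C_d\|\Phi\|_{C^0}^{1/2}\|\Phi\|_{C^{2d}}^{1/2}$ then gives $|\mu(c_d(\lambda))|\le C_d'\tau^\omega$ for $\lambda$ near 1.

By Step 2 and analyticity, the functions $\nu^jz^m$ of $\lambda$ are linearly independent on every interval. Each coefficient of $\Pi_d^n$ is therefore a finite linear combination of functions $c_d(\lambda_i)$ with $\lambda_i$ near 1. By Step 4, the same is true of every $\pi^\alpha$ with $1\le|\alpha|\le D$. After absorbing a constant into $w_0$, we obtain $|\mu(f)|\le C\tau^\omega$.

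The dual formula for the distance to a convex set now gives

$$\inf_{|\varphi|\le W}\|f-\mathbb E[\varphi y_\theta]\|_\infty=\sup_{\|\mu\|\le1}\big(\mu(f)-W\tau\big)\le\sup_{\tau\ge0}(C\tau^\omega-W\tau)= C'W^{-\omega/(1-\omega)} .$$

With $w_j=\varphi(\theta_j)/N$, sampling and noise add a variance of at most $W^2(\max g^2+\eta^2)/N$. Choose $W=N^{(1-\omega)/2}$. ∎

*Proof of Theorem 3:* Suppose that no non-trivial combination of $\psi_1(\theta),\dots,\psi_N(\theta)$ vanishes on a set of positive area. Then the matrix $[\psi_i(\theta_j)]$ is almost surely invertible. Indeed, any $k<N$ columns lie in a hyperplane, which the next column avoids with probability one.

For (a), take $\psi_i$ to be the response to pattern $i$ minus the response to pattern $M$. Case (i) of the lemma gives invertibility, so all label differences can be matched. The bias fixes the remaining label.

For (b), take $\psi_\alpha=\partial^\alpha y_\theta/\alpha!$ at the constant input $V_0$, for $1\le|\alpha|\le D$. There are exactly $N$ such functions, and case (ii) gives invertibility. For $P=\sum_\alpha P_\alpha u^\alpha$, solve

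$$\sum_jw_j\psi_\alpha(\theta_j)=\varepsilon^{-|\alpha|}P_\alpha,$$

and match $P(0)$ with the bias. Then $\sum_{j\ge1}|w_j|\le C\varepsilon^{-D}$. Each channel has Taylor remainder $O(\varepsilon^{D+1})$, which proves Equation (3).

For minimality, $N'$ features and a bias span a space of dimension at most $N'+1$. If the target space has larger dimension, it contains a unit vector orthogonal to every readout. We use the Euclidean inner product in (a) and the $L^2$ inner product in (b). ∎

*Proof of Theorem 4:* Earlier currents do not depend on $V_1$, and each voltage feature depends on only one sample. The mixed derivatives in both parts annihilate these features. It suffices to treat the present current of one channel.

(a) Let $S(x,V)$ be the common symbol map, and let $r=S_x\in(0,1)$ at its fixed point for $V_0$. For $j\ge2$, let $H_j(x)$ be $\partial_1y$ as a function of the state after symbol $j$, with $V_1=\dots=V_{j-1}=V_0$. Then $H_{j+1}(x)=H_j(S(x,V_0))$. At the fixed point,

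$$H_{j+1}'=rH_j',\qquad H_{j+1}''=r^2H_j''+S_{xx}H_j' .$$

Hence $H_j'$ is a multiple of $r^j$, and $H_j''$ is a linear combination of $r^j$ and $r^{2j}$. For $2\le j<k$,

$$\partial_1\partial_j\partial_ky=(H_j''\,rS_V+H_j'S_{xV})\,r^{k-j-1}S_V=Ar^{j+k}+A'r^k ,$$

with $A$ and $A'$ independent of $j$ and $k$. Both terms cancel in the stated combination.

(b) Equation (2) is now linear in $x$, so $y=g(A+A'\sum_kr^ks_k)$ for channel-dependent constants. With derivatives taken in the $s_k$, the operator $\mathcal L=\partial_1^2\partial_4-\partial_1\partial_2\partial_3$ annihilates $y$, because both terms carry the factor $r^6$. For $f=s_1s_2s_3$ we have $\mathcal Lf=-1$. Define

$$\chi=(1-s_1^2)^2(1-s_2^2)(1-s_3^2)(1-s_4^2).$$

Integration by parts produces no boundary terms and gives

$$\mathbb E[(\mathcal L\chi)(f-\hat y)]=\mathbb E\chi=\frac{64}{405}.$$

The two terms of $\mathcal L\chi$ have opposite parity in $s_4$, so

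$$\mathbb E(\mathcal L\chi)^2=\frac{64}{5}\Big(\frac8{15}\Big)^2\frac43+\frac{128}{105}\Big(\frac43\Big)^2\frac8{15}=\frac{16384\times26}{70875}.$$

Since $\operatorname{Var}f=1/27$, the Cauchy–Schwarz inequality yields $\mathrm{NRMSE}^2\ge27(\mathbb E\chi)^2/\mathbb E(\mathcal L\chi)^2=35/312$. ∎

*Lorenz estimates:* With $\beta=8/3$, we have $\dot Y=-XU-Y$ and $\dot U=XY-\beta U-28\beta$. Completing a square gives the classical bound[27]

$$\tfrac12\tfrac{d}{dt}(Y^2+U^2)\le-(Y^2+U^2)+\frac{(28\beta)^2}{4(\beta-1)}<-(Y^2+U^2)+29^2 .$$

Together with the equation for $X$, this shows that $B_R$ is forward invariant for $R\ge29$. It also shows that $B_{29}$ contains every trajectory that is bounded for all time. The union $\mathcal A$ of those trajectories is compact and contains the attractor.

Let $\delta v$ be the difference between any trajectory and one in $B_{29}$, and put $r^2=\delta Y^2+\delta U^2$. The rotational terms cancel, leaving

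$$r\dot r\le-r^2+29|\delta X|\,r,\qquad \delta\dot X=10(\delta Y-\delta X).\tag{9}$$

Consequently,

$$\tfrac12\tfrac d{dt}|\delta v|^2\le-10\,\delta X^2-r^2+39|\delta X|\,r\le14.6\,|\delta v|^2,\tag{10}$$

where the last step uses $39^2<4\times24.6\times15.6$.

*Proof of Theorem 5:* The flow over a fixed time is continuous, so (a) follows from Theorem 1 with $n=3$.

For (b), start in $B_{30}$ and continue the solution along any ray in complex time. Put $R=(|Y|^2+|U|^2)^{1/2}$. While $|X|\le60$ and $R\le90$, their growth rates are at most $1500$ and $62.7R+74.7$, respectively. For $|t|\le1/60$ this gives $|X|\le55$ and $R\le31.2\,e^{1.045}<89$. The assumed bounds are never reached, so the solution is holomorphic on this disc with $|v|<105$.

The Taylor coefficient of $t^k$ therefore has norm at most $105\times60^k$. It is a polynomial of degree at most $k+1$ in the initial state, because the vector field is quadratic. Keeping the terms with $k<D$ gives a polynomial of degree at most $D$, whose error at $t=\Delta$ is at most

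$$105\sum_{k\ge D}12^{-k}<114.6\times12^{-D}.$$

Apply Theorem 3(b) to its three components with $u=v/30$. Choosing first $\varepsilon$ and then $\eta$ small enough gives the bound $E_D$.

Let $e_m$ be the closed-loop error after $m$ steps, with $e_0=0$. If $e_m\le1$, the forecast lies in $B_{30}$, and Equation (10) gives $e_{m+1}\le e^{14.6\Delta}e_m+E_D$. Summing the geometric series and using $e^{14.6\Delta}-1\ge14.6\Delta$ proves the claim by induction. ∎

*Proof of Theorem 6:* Suppose two trajectories in $\mathcal A$ have the same $X$ at times $0,-\Delta,-2\Delta,\dots$, and let $m=\sup_{t\le0}|\delta X|$. Equation (9) and boundedness in the past give $r\le29m$, and hence $|\delta\dot X|\le300m$. Every $t\le0$ lies within $\Delta/2$ of a zero of $\delta X$, so $m\le150\Delta\,m$. Thus $m=0$ and the trajectories coincide.

The map from a state in $\mathcal A$ to its sequence of past voltages is therefore injective. It is continuous on a compact set, so its inverse is continuous. Each coordinate at lead time $t$ is thus a continuous function on a closed subset of $J^{\mathbb N}$. Tietze's theorem extends it to a fading-memory task. Approximating this task by a function of $n$ voltages and applying Theorem 1 completes the proof. ∎

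## Data Availability Statement

No data were generated. The entries of Table 1 are evaluations of the stated bounds.

## References

[1] H. Jaeger, H. Haas, *Science* **2004**, 304, 78.

[2] G. Tanaka et al., *Neural Netw.* **2019**, 115, 100.

[3] C. Du et al., *Nat. Commun.* **2017**, 8, 2204.

[4] Y. Zhong et al., *Nat. Commun.* **2021**, 12, 408.

[5] D. Molnár et al., arXiv:2608.04856, **2026**.

[6] J. Donald, B. A. Johnson, A. Mehrnejat, A. Gabbitas, A. G. T. Coveney, A. Balanov, S. Savel'ev, P. Borisov, arXiv:2602.04619, **2026**.

[7] S. Boyd, L. O. Chua, *IEEE Trans. Circuits Syst.* **1985**, 32, 1150.

[8] B. Li, R. S. Fong, P. Tiňo, *J. Mach. Learn. Res.* **2024**, 25; arXiv:2308.10793.

[9] L. Grigoryeva, J.-P. Ortega, *Neural Netw.* **2018**, 108, 495.

[10] L. Gonon, L. Grigoryeva, J.-P. Ortega, *Ann. Appl. Probab.* **2023**, 33, 28.

[11] *Echo states, synchronization, and universality for continuous-time recurrent neural networks*, arXiv:2612.30242, **2026**.

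[12] J. P. Carbajal, J. Dambre, M. Hermans, B. Schrauwen, *Neural Comput.* **2015**, 27, 725.

[13] F. C. Sheldon, A. Kolchinsky, F. Caravelli, *Phys. Rev. E* **2022**, 106, 045310.

[14] E. R. Koch, J. Javaloyes, S. V. Gurevich, L. Jaurigue, arXiv:2605.03471, **2026**.

[15] F. Stelzer, A. Röhm, K. Lüdge, S. Yanchuk, *Neural Netw.* **2020**, 124, 158.

[16] S. Slesazeck et al., *RSC Adv.* **2015**, 5, 102318.

[17] G. G. Lorentz, *Approximation of Functions*, Holt, Rinehart and Winston, **1966**.

[18] E. N. Lorenz, *J. Atmos. Sci.* **1963**, 20, 130.

[19] L. M. Pecora, T. L. Carroll, *Phys. Rev. Lett.* **1990**, 64, 821.

[20] Z. Lu et al., *Chaos* **2017**, 27, 041102.

[21] B. A. Vostrecov, M. A. Kreines, *Dokl. Akad. Nauk SSSR* **1961**, 140, 1237; V. Ya. Lin, A. Pinkus, *J. Approx. Theory* **1993**, 75, 295.

[22] M. Leshno, V. Ya. Lin, A. Pinkus, S. Schocken, *Neural Netw.* **1993**, 6, 861; H. N. Mhaskar, *Neural Comput.* **1996**, 8, 164.

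[23] A. Rahimi, B. Recht, *Proc. 46th Allerton Conf.* **2008**, 555.

[24] D. J. Gauthier, E. Bollt, A. Griffith, W. A. S. Barbosa, *Nat. Commun.* **2021**, 12, 5564.

[25] P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, **1995**, Ch. 4.

[26] S. Vessella, *Forum Math.* **1999**, 11, 695; in the form given by J. Apraiz, L. Escauriaza, G. Wang, C. Zhang, *J. Eur. Math. Soc.* **2014**, 16, 2433.

[27] G. A. Leonov, A. I. Bunin, N. Koksch, *Z. Angew. Math. Mech.* **1987**, 67, 649.
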